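\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rej}{rej}
\DeclareMathOperator{\Var}{Var}
\newcommand{\poly}{\mathsf{poly}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}

\title{A Simple Proof of the Almost Optimal Time Lower Bound\\ for Approximating Parameterized CSP under ETH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guruswami, Lin, Ren, Sun, and Wu showed that, under the Exponential Time Hypothesis (ETH), approximating a sparse 2CSP with $K$ variables and alphabet size $N$ within some constant factor takes time $N^{K^{1-o(1)}}$. We give a short, self-contained proof. It yields the explicit gap $1/16$ and the exponent $K/2^{O(\sqrt{\log K\log\log K})}$, which is slightly larger than theirs.

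The proof invokes no PCP theorem, no PCP of proximity, and no composition. We arithmetize {\sc 3SAT} using the classical axis-parallel low degree test, which leaves a small gap, and write the result on a de Bruijn graph. One direct product step, over subspaces spanned by geometric progressions, then makes the gap constant. The underlying reduction is unconditional.
\end{abstract}

\section{Introduction}

A constraint satisfaction problem (CSP) with $K$ variables over an alphabet of size $N$ can be solved by trying all $N^K$ assignments. Parameterized complexity regards $K$ as much smaller than $N$ and asks how far this exponent can be reduced. For instances with $O(K)$ binary constraints, ETH excludes exact algorithms with running time $f(K)N^{o(K/\log K)}$ \cite{Mar10,KMPS24}.

The Parameterized Inapproximability Hypothesis (PIH) \cite{LRSZ20} concerns an easier task: telling satisfiable instances from those in which a constant fraction of the constraints must fail. Guruswami, Lin, Ren, Sun, and Wu first derived PIH from ETH \cite{GLRSW24a}. They then showed that approximation saves almost nothing in the exponent \cite{GLRSW24b}. This paper gives a simpler proof of the second result.

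\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:intro}
Under ETH, distinguishing satisfiable 2CSPs from those of value below $15/16$ takes time $f(K)N^{K^{1-o(1)}}$, even when there are only $K$ constraints.
\end{theorem}

The lower bounds of \cite{GLRSW24b} for {\sc $k$-Clique}, {\sc $k$-ExactCover}, and {\sc Max $k$-Coverage} use such a theorem as a black box, so they can be based on the present proof too.

\paragraph{Earlier Proofs}
The proof in \cite{GLRSW24b} starts from the embedding theorem of \cite{Mar10,KMPS24} and passes through two normal forms for vector-valued CSPs. It then combines the almost-linear PCP of proximity of \cite{BGHSV06} with a vector-valued version of the derandomized low degree test of \cite{BSVW03}. The analysis of that test in turn needs the bivariate testing theorem of \cite{PS94}.

Bafna, Karthik C.\,S., and Minzer \cite{BKM25} later obtained the better exponent $K/\log^{O(1)}K$, for every constant soundness. As far as we know, their argument builds on the machinery of quasi-linear PCPs, and we do not recover their bound. Recent papers give shorter PCPs \cite{GJ26} and general testing theorems for interleaved codes \cite{AHKPSS26}. Our aim is to do without tools of this kind. Beyond the sparsification lemma, we quote only K\H{o}nig's edge coloring theorem, Bertrand's postulate, the Schwartz--Zippel lemma, and Parseval's identity.

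\paragraph{An Unconditional Form}
Recent manuscripts announce that ETH is false; see \cite{Ope26} and the discussion in \cite{KPSXZ26}. We have not checked these claims and do not use them. If they are correct, any statement that assumes ETH holds vacuously, and the content of Theorem~\ref{thm:intro} lies in the reduction behind it. We therefore state that reduction separately. It is a two-query PCP theorem that trades proof length for alphabet size, as in \cite{GLRSW24b}.

\begin{theorem}[Informal version of Theorem~\ref{thm:reduction}]
For infinitely many $K$, {\sc 3SAT} with $n\ge K$ clauses reduces to 2CSP with gap $1/16$, with $K$ variables, $K$ constraints, and alphabet size $2^{n/K^{1-o(1)}}$.
\end{theorem}

\paragraph{Paper Organization}
Section~\ref{sec:overview} explains the idea and the origin of each ingredient, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} derives the main theorems from three reductions, which are proved in Sections~\ref{sec:line} and~\ref{sec:gap}.

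\section{Technical Overview}\label{sec:overview}

Following \cite{GLRSW24a,GLRSW24b}, we pack many Boolean variables into each vector-valued symbol and encode the symbols by a vector-valued polynomial on $\F_q^m$. The field size is $q=K^{o(1)}$. We can therefore lose a factor $\poly(q)$ in both the number of variables and the length of a label.

\subsection{Settling for a Small Gap}

The earlier proof insists on constant soundness in every test, which is why it needs strong tools. We first ask only for a gap of $1/\poly(q)$, and for this the earliest PCP techniques are enough.

We route the wires of the formula along the axis-parallel lines of a grid, as in a Bene\v{s} network \cite{Ben65}. The use of routing in PCPs goes back to \cite{BFLS91,PS94}. We certify that a polynomial vanishes on the grid by supplying quotient polynomials \cite{Alo99,BS08}. We test low degree along axis-parallel lines, using the argument developed in \cite{BFL91,FGLSS96,FHS94}, which works unchanged for vector values. Finally, rotating coordinates superimposes the $m$ directions and turns all these checks into one 2CSP on a de Bruijn graph. None of this is essentially new.

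\subsection{Amplifying Along Geometric Progressions}

It remains to multiply the gap by $\poly(q)$ at a cost of $\poly(q)$. The powering step of Dinur \cite{Din07} costs exponentially much in the factor gained. The closest earlier idea is due to Dinur and Meir \cite{DM11}. They observed that the edges of a de Bruijn graph form a vector space, and ran a direct product test on its subspaces. Using all subspaces makes the size grow polynomially, which we cannot afford. Bafna, Minzer, and Vyas \cite{BMV24} avoid that growth by moving to high-dimensional expanders.

We keep the de Bruijn graph, and use only translates of subspaces spanned by a constant number of geometric progressions $(1,a,\dots,a^{m-1})$. There are just $\poly(q)$ such subspaces, and they have the two properties we need.
\begin{itemize}
\item Deleting the first or the last entry of a geometric progression gives proportional vectors. So the tails and the heads of an affine subspace of edges form \emph{parallel} affine subspaces of vertices, and one family of subspaces serves both ends.
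\item A nonzero linear form vanishes on few geometric progressions, because a polynomial has few roots. So these subspaces sample well.
\end{itemize}
The second property is the idea behind the small-bias sets of \cite{AGHP92}, and sampling along small-bias directions comes from \cite{BSVW03}. We have not seen the two properties used together for gap amplification. With both in hand, majority decoding as in \cite{Din07} finishes the proof in a few lines.

\subsection{Future Works}

It would be interesting to reach the exponent of \cite{BKM25} by an equally short argument. Also, our reduction needs constraints given by a few low-degree equations, so it does not address whether PIH follows from $\mathsf{W[1]}\ne\mathsf{FPT}$.

\section{Preliminaries}\label{sec:prelim}

Logarithms have base $2$, and $O(\cdot)$ and $\poly(\cdot)$ hide absolute constants.

\paragraph{Constraint Satisfaction}
A 2CSP instance has a set of variables, a finite alphabet of labels, and a list of constraints. A constraint is an ordered pair of variables with a table of allowed pairs of labels. Constraints may be repeated, and one intermediate instance will have loops. The \emph{value} $\val(G)$ is the largest fraction of the constraints of $G$ that one assignment satisfies.

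\paragraph{Exponential Time Hypothesis}
ETH \cite{IP01} says that, for some $\delta>0$, {\sc 3SAT} on $\nu$ variables cannot be decided in time $O(2^{\delta\nu})$. We use its standard consequence by the sparsification lemma.

\begin{theorem}[\cite{IPZ01}]\label{thm:ipz}
Under ETH, there is $\delta>0$ such that {\sc 3SAT} with $n$ clauses cannot be decided in time $O(2^{\delta n})$.
\end{theorem}

\paragraph{Polynomials and Lines}
Let $\F$ be a field of size $q$. A polynomial with values in $\F^t$ is a $t$-tuple of polynomials, and its degree is the largest of their degrees. The \emph{individual degree} is the largest degree in any one variable. By the Schwartz--Zippel lemma, a nonzero polynomial of total degree at most $D$ vanishes on at most a $D/q$ fraction of $\F^m$.

An \emph{$i$-line} is a subset of $\F^m$ obtained by fixing every coordinate except the $i$-th. For functions $T,T'$ on $\F^m$, let $\Delta(T,T')$ be the fraction of points where they differ. Then $T$ and $T'$ have different restrictions on at most a $q\,\Delta(T,T')$ fraction of the $i$-lines.

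\section{Proof of the Main Theorems}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following holds under ETH. Let $f$ be any function. No algorithm, given a 2CSP $\Lambda$ with $K$ variables, $K$ constraints, and alphabet $[N]$, distinguishes $\val(\Lambda)=1$ from $\val(\Lambda)<15/16$ in time
\[
f(K)\cdot N^{K/2^{C\sqrt{\log K\log\log K}}}
\]
for all sufficiently large $K$.
\end{theorem}

This implies the main theorem of \cite[Theorem 4.1]{GLRSW24b}, which excludes the smaller exponents $K/2^{\omega(\sqrt{\log K}\,\log\log K)}$.

\begin{theorem}\label{thm:reduction}
There are an absolute constant $C_0$ and an algorithm with the following properties. Given an integer $m\ge2$ and a 3CNF formula $\varphi$ with $n$ clauses, it outputs, in time $\poly(n,K,N)$, a 2CSP $\Lambda$ with $K$ variables, $K$ constraints, and alphabet $[N]$. Write $h=m^m$.
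\begin{itemize}
\item \textsc{Size.} $K$ depends only on $m$, and $h^m\le K\le h^{m+C_0}$. Also $\log N\le h^{C_0}\lceil n/h^m\rceil$.
\item \textsc{Completeness.} If $\varphi$ is satisfiable, then $\val(\Lambda)=1$.
\item \textsc{Soundness.} If $\varphi$ is unsatisfiable, then $\val(\Lambda)<15/16$.
\end{itemize}
\end{theorem}

From now on $h=m^m$, and $\F=\F_q$ for the least prime $q\ge26mh$. By Bertrand's postulate, $q\le52mh$. We will use
\begin{equation}\label{eq:params}
2^m\le h,\qquad m^2\le q,\qquad q\le h^{O(1)},\qquad q^m\le(52m)^mh^m\le h^{m+7}.
\end{equation}

\subsection{Reduction from 3SAT to Line CSP}

\begin{definition}[Line CSP]
A \emph{line CSP} over an alphabet $\Sigma$ specifies, for each $i\in[m]$ and each $i$-line $\ell\subseteq\F^m$, which functions $\ell\to\Sigma$ are \emph{accepted}. For a table $T\colon\F^m\to\Sigma$, put
\[
\rej(T)=\sum_{i=1}^m\ \Pr_{i\text{-line }\ell}\big[T|_\ell\text{ is not accepted}\big].
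\]
\end{definition}

\begin{proposition}\label{prop:line}
A 3CNF formula $\varphi$ with $n$ clauses can be turned into a line CSP over $\Sigma=\F^{O(m^3\lceil n/h^m\rceil)}$, with acceptance decidable in time $\poly(n,q^m)$, such that the following hold. If $\varphi$ is satisfiable, then some table has $\rej(T)=0$. If some table has $\rej(T)\le q^{-2}$, then $\varphi$ is satisfiable.
\end{proposition}

\subsection{Reduction from Line CSP to Gap CSP}

\begin{definition}[De Bruijn CSP]
For $x\in\F^m$, write $x^-=(x_1,\dots,x_{m-1})$ and $x^+=(x_2,\dots,x_m)$. A \emph{de Bruijn CSP} is a 2CSP with variable set $\F^{m-1}$ and one constraint on $(x^-,x^+)$ for each $x\in\F^m$. We call this constraint $x$.
\end{definition}

\begin{proposition}\label{prop:fold}
A line CSP over $\Sigma$ can be turned into a de Bruijn CSP $G$ over $\Sigma^{mq}$ such that the following hold. If some table has $\rej(T)=0$, then $\val(G)=1$. If $\val(G)\ge1-\gamma$, then some table has $\rej(T)\le m^2q\gamma$.
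\end{proposition}

\begin{proposition}\label{prop:amp}
Let $c\ge1$ be an integer. A de Bruijn CSP $G$ over $\Gamma$ can be turned into a 2CSP $\Lambda$ with $R=4q^m(q-1)^{2c}$ constraints, at most $R$ variables, and alphabet $\Gamma^{2q^{2c}}$, such that the following hold. If $\val(G)=1$, then $\val(\Lambda)=1$. If $\val(\Lambda)\ge15/16$, then $\val(G)\ge1-16(m/q)^c$.
\end{proposition}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Apply the three propositions in order, with $c=10$, and add isolated variables until there are $K=R$ of them. By \eqref{eq:params},
\[
h^m\le K\le h^{m+O(1)}
\qquad\text{and}\qquad
\log N=2q^{20}\cdot mq\cdot\log|\Sigma|\le h^{O(1)}\lceil n/h^m\rceil .
\]
The constructions below are explicit, and each entry of a constraint table can be computed in time $\poly(n,K)$. This gives the running time. Completeness holds at every step.

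Suppose $\val(\Lambda)\ge15/16$. Since $16(m/q)^{10}\le16q^{-5}\le q^{-4}$, we get $\val(G)\ge1-q^{-4}$. Some table then has $\rej(T)\le m^2q^{-3}\le q^{-2}$, so $\varphi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $C=2C_0+1$ and suppose the algorithm exists. Fix a large $m>C_0$, and apply Theorem~\ref{thm:reduction} to a formula with $n\ge h^m$ clauses. From $\log K\ge m^2\log m$ we get $\sqrt{\log K\log\log K}\ge m\log m=\log h$. The exponent of $N$ in the running time is therefore at most $K/h^C\le h^{m-C_0-1}$.

Since $\log N\le2n\,h^{C_0-m}$, the algorithm takes time at most $f(K)\,2^{2n/h}$. The reduction takes time $\poly(n,K)\,2^{O(n/h)}$. Here $K$ and $f(K)$ are constants, and $h$ can be as large as we wish. This contradicts Theorem~\ref{thm:ipz}.
\end{proof}

\begin{remark}
Isolated variables and repeated constraints can be avoided. Instead of padding, subdivide each constraint on $(u,v)$ by a new variable, which must equal $u$ and satisfy the old constraint with $v$. This gives between $R$ and $2R$ variables, $2R$ constraints, and gap $1/32$.

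ETH is sometimes read as excluding only a single $2^{o(n)}$-time algorithm. For computable $f$ the proof covers this reading too: let $m$ grow with $n$ so slowly that $K$ and $f(K)$ are at most $n$.
\end{remark}

\section{From 3SAT to Line CSP}\label{sec:line}

This section proves Proposition~\ref{prop:line}. Let $H=\{0,\dots,h-1\}\subseteq\F$.

\subsection{Routing on a Grid}

\begin{lemma}[Bene\v{s} routing \cite{Ben65}]\label{lem:route}
Consider a list of source--target pairs in $H^m$, in which each point occurs at most $D$ times as a source and at most $D$ times as a target. In time $\poly(h^m,D)$ one can join each pair by a walk of $2m$ steps, each changing at most one coordinate, so that at every time each point is occupied by at most $D$ walks.
\end{lemma}

\begin{proof}
We induct on $m$ with $H$ fixed. The case $m=0$ is trivial. Deleting the first coordinate turns the pairs into the edges of a bipartite multigraph on two copies of $H^{m-1}$, with maximum degree at most $hD$. By K\H{o}nig's theorem, its edges can be split in polynomial time into $hD$ matchings. Group these into $h$ classes of $D$ matchings, and name the classes by the elements of $H$.

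A walk of class $z$ first changes its first coordinate to $z$. It then moves inside $\{z\}\times H^{m-1}$ for $2m-2$ steps, and finally changes its first coordinate to that of its target. Each class has maximum degree at most $D$, so the induction hypothesis supplies the middle steps.
\end{proof}

We now write $\varphi$ as a system of equations over $\F$ whose unknowns sit at points of $H^m$. Put at most $\lceil n/h^m\rceil$ clauses at each point, and let $D=3\lceil n/h^m\rceil$.
\begin{itemize}
\item Give each occurrence of a variable its own unknown $y$, at the point of its clause. For each clause, require a product with one factor per literal to be zero. The factor is $y-1$ for a positive literal and $y$ for a negative one.
\item Pair each occurrence with the next occurrence of the same variable, if there is one, and route these pairs by Lemma~\ref{lem:route}. Put a fresh unknown at each of the $2m-1$ interior positions of each walk. Require the unknowns at consecutive positions to be equal.
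\end{itemize}
A satisfying assignment of $\varphi$, copied along the walks, solves the system. Conversely, in any solution all occurrences of a variable have the same value. Declare the variable true if this value is $1$, and false otherwise. Every clause has a vanishing factor, and the corresponding literal is true.

Each equation involves only unknowns on one axis-parallel line. Assign it to a pair $(p,i)$ such that this line is the $i$-line through $p$, where $p$ is the point of the clause or the later of the two positions. Each point then has at most $t:=3mD$ unknowns and at most $t$ equations. We pad both to exactly $t$.

For a function $u$ and a point $x$, let $u[x,i]$ list the values of $u$ at the $h$ points obtained from $x$ by replacing $x_i$ with an element of $H$. We have constructed polynomial maps $\Psi_{p,i}\colon(\F^t)^h\to\F^t$ of total degree at most $3$ such that $\varphi$ is satisfiable if and only if some $u\colon H^m\to\F^t$ satisfies
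\begin{equation}\label{eq:grid}
\Psi_{p,i}(u[p,i])=0\qquad\text{for all }p\in H^m\text{ and }i\in[m].
\end{equation}

\subsection{The Axis-Parallel Test}

Let $d\ge1$, and let $\Sigma$ be a finite-dimensional vector space over $\F$. For $T\colon\F^m\to\Sigma$, let $\beta_i(T)$ be the fraction of $i$-lines on which $T$ is not a polynomial of degree at most $d$. Put $\beta(T)=\sum_i\beta_i(T)$.

\begin{lemma}[cf.\ \cite{BFL91,FGLSS96,FHS94}]\label{lem:ldt}
If $q\ge4md$ and $\beta(T)\le1/(20d\,2^m)$, then $\Delta(T,g)\le2\beta(T)$ for some polynomial $g$ of individual degree at most $d$.
\end{lemma}

\begin{proof}
We induct on $m$ with $\F$ and $d$ fixed. The case $m=0$ is trivial. Write $\beta=\beta(T)$.

We first find $g$. The slices $T_z=T(\cdot,z)$, for $z\in\F$, satisfy $\E_z\beta(T_z)\le\beta$. So at least $q/2\ge d+1$ of them have $\beta(T_z)\le2\beta$. Choose $d+1$ such slices. By induction, each is within distance $4\beta$ of a polynomial of individual degree at most $d$. Interpolate these polynomials in the last variable to obtain $g$. If $T$ has degree at most $d$ on an $m$-line and equals $g$ at its $d+1$ chosen points, then $T=g$ on that line. Hence
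\[
\delta:=\Delta(T,g)\le\beta+(d+1)\cdot4\beta\le9d\beta\le1/4 .
\]

We now improve this bound. Let $B=\{x:T(x)\ne g(x)\}$. Choose $x,y\in\F^m$ uniformly and independently, and put $p_i=(y_1,\dots,y_i,x_{i+1},\dots,x_m)$. With probability $\delta(1-\delta)$ we have $p_0\in B$ and $p_m\notin B$. In that case $p_{i-1}\in B$ and $p_i\notin B$ for some $i$.

For fixed $i$, the points $p_{i-1}$ and $p_i$ are independent uniform points of a uniform $i$-line. If $T$ has degree at most $d$ on this line and $p_{i-1}\in B$, then at most $d$ points of the line lie outside $B$. So the event for $i$ has probability at most $\beta_i(T)+\delta d/q$. Summing over $i$ gives $\delta(1-\delta)\le\beta+\delta/4$. Since $\delta\le1/4$, it follows that $\delta\le2\beta$.
\end{proof}

\subsection{Arithmetization}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
Put $d=4h$ and $Z(X)=\prod_{z\in H}(X-z)$. For $p\in H^m$, let $L_p$ be the polynomial of individual degree less than $h$ that is $1$ at $p$ and $0$ on the rest of $H^m$.

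Let $\Sigma=(\F^t)^{1+m^2}$, and view a table $T$ as a tuple of functions $u,w_{i,j}\colon\F^m\to\F^t$, where $i,j\in[m]$. Accept $T|_\ell$ on an $i$-line $\ell$ if it has degree at most $d$ and every $x\in\ell$ satisfies
\begin{equation}\label{eq:identity}
\sum_{p\in H^m}L_p(x)\,\Psi_{p,i}(u[x,i])=\sum_{j=1}^mZ(x_j)\,w_{i,j}(x).
\end{equation}
This condition depends only on $T|_\ell$, and it can be checked in time $\poly(n,q^m)$.

\paragraph{Completeness}
Extend a solution $u$ of \eqref{eq:grid} to a polynomial of individual degree less than $h$. For each $i$, the left side of \eqref{eq:identity} has individual degree at most $d$ and vanishes on $H^m$. Divide it by $Z(x_1),\dots,Z(x_m)$ in turn, which does not raise individual degrees. The remainder has individual degree less than $h$ and vanishes on $H^m$, so it is zero. Taking the quotients as the $w_{i,j}$ gives $\rej(T)=0$.

\paragraph{Soundness}
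Suppose $\rej(T)\le q^{-2}$, so that $\beta(T)\le q^{-2}$. We have $q\ge4md$ and $20d\,2^m\le80h^2\le q^2$. Lemma~\ref{lem:ldt} therefore gives a polynomial $g$ of individual degree at most $d$ with $\Delta(T,g)\le2q^{-2}$.

Fix $i$. On all but a $q^{-2}+2/q<1/2$ fraction of the $i$-lines, $T$ is accepted and equals $g$. Thus $g$ satisfies \eqref{eq:identity} at more than half of all points. For $g$, both sides of \eqref{eq:identity} are polynomials in $x$ of total degree at most $m(3d+h)=13mh\le q/2$. By Schwartz--Zippel they agree everywhere. Setting $x=p\in H^m$ shows that the $u$-part of $g$ solves \eqref{eq:grid}.
\end{proof}

\section{From Line CSP to Gap CSP}\label{sec:gap}

\subsection{Folding onto the de Bruijn Graph}

\begin{proof}[Proof of Proposition~\ref{prop:fold}]
Let $\rho_i$ be the cyclic rotation of $\F^m$ that moves the last coordinate to position $i$. For $v\in\F^{m-1}$, put $\ell_i(v)=\{\rho_i(v,z):z\in\F\}$. As $v$ varies, this lists every $i$-line once. For $i<m$, the point
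\[
\rho_i(x)=\rho_i(x^-,x_m)=\rho_{i+1}(x^+,x_1)
\]
lies on both $\ell_i(x^-)$ and $\ell_{i+1}(x^+)$.

A label of $v$ consists of $m$ functions, the $i$-th of which maps $\ell_i(v)$ to $\Sigma$. An assignment is thus the same as a tuple of tables $T_1,\dots,T_m\colon\F^m\to\Sigma$. Constraint $x$ requires that
\begin{itemize}
\item $T_i$ is accepted on $\ell_i(x^-)$ for every $i\in[m]$, and
\item $T_i(\rho_i(x))=T_{i+1}(\rho_i(x))$ for every $i<m$.
\end{itemize}
It reads only the labels of $x^-$ and $x^+$. If $\rej(T)=0$, then $T_1=\dots=T_m=T$ satisfies every constraint.

Suppose an assignment violates at most a $\gamma$ fraction of the constraints. For uniform $x$, both $x^-$ and $\rho_i(x)$ are uniform. So $T_i$ is rejected on at most a $\gamma$ fraction of the $i$-lines, and $\Delta(T_i,T_{i+1})\le\gamma$. Then $\Delta(T_1,T_i)\le(i-1)\gamma$, and $T_1$ is rejected on at most a $\gamma+q(i-1)\gamma\le mq\gamma$ fraction of the $i$-lines. Sum over $i$.
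\end{proof}

\subsection{Gap Amplification}

Let $A=(\F\setminus\{0\})^c$ and $\lambda=(m/q)^c$. For $a=(a_1,\dots,a_c)\in A$, define
\begin{align*}
W_a&=\operatorname{span}\{(1,a_j,\dots,a_j^{m-1}):j\in[c]\}\subseteq\F^m,\\
U_a&=\operatorname{span}\{(1,a_j,\dots,a_j^{m-2}):j\in[c]\}\subseteq\F^{m-1}.
\end{align*}
Both linear maps $x\mapsto x^-$ and $x\mapsto x^+$ send $W_a$ onto $U_a$.

\begin{lemma}[Sampling]\label{lem:sample}
For each $a\in A$, let $e_a\colon\F^m\to[0,1]$ be constant on the cosets of $W_a$. Then $e=\E_ae_a$ satisfies $\Var_x e(x)\le\lambda\E_xe(x)$.
\end{lemma}

\begin{proof}
Expand in the additive characters of $\F^m$, indexed by $\alpha\in\F^m$. Since $e_a$ is invariant under translation by $W_a$, we have $\widehat{e_a}(\alpha)=0$ unless $\alpha\perp W_a$. For $\alpha\ne0$, this requires every $a_j$ to be a root of the nonzero polynomial $\sum_i\alpha_iX^{i-1}$. That happens with probability at most $(\frac{m-1}{q-1})^c\le\lambda$ over $a$. By Cauchy--Schwarz,
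\[
|\widehat e(\alpha)|^2=\Big|\E_a\big[\mathbf 1_{\alpha\perp W_a}\,\widehat{e_a}(\alpha)\big]\Big|^2\le\lambda\E_a|\widehat{e_a}(\alpha)|^2 .
\]
Summing over $\alpha\ne0$ and using Parseval's identity gives $\Var e\le\lambda\E_{a,x}e_a(x)^2\le\lambda\E_xe(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amp}]
The instance $\Lambda$ has two kinds of variables.
\begin{itemize}
\item There is a \emph{small} variable $(a,Q)$ for each $a\in A$ and each coset $Q$ of $U_a$. Its label gives an element of $\Gamma$ to every $v\in Q$.
\item There is a \emph{large} variable $(a,b,P)$ for each $a,b\in A$ and each coset $P$ of $W_a+W_b$. Its label gives a pair $(\pi_y^-,\pi_y^+)\in\Gamma^2$ to every $y\in P$.
\end{itemize}
For each $x\in\F^m$ and $a,b\in A$ we create four constraints, by choosing $r$ to be $a$ or $b$ and choosing a sign $s\in\{-,+\}$. The constraint joins the large variable $(a,b,x+W_a+W_b)$ to the small variable $(r,x^s+U_r)$. It requires, for every $y\in x+W_r$, that
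\begin{quote}
$(\pi_y^-,\pi_y^+)$ satisfies constraint $y$ of $G$, and the small variable gives $y^s$ the value $\pi_y^s$.
\end{quote}
This is well defined because $y^s\in x^s+U_r$. There are $R=4q^m|A|^2$ constraints and at most $R$ variables. Every label fits in $\Gamma^{2q^{2c}}$, with unused coordinates ignored.

\paragraph{Completeness}
Given a solution $\sigma$ of $G$, let the small variables give each $v$ the value $\sigma(v)$, and let the large variables give each $y$ the pair $(\sigma(y^-),\sigma(y^+))$.

\paragraph{Soundness}
Fix an assignment that violates at most $1/16$ of the constraints of $\Lambda$. Let $e(x)$ be the fraction of violated constraints among the $4|A|^2$ created for $x$. Let $e_r(x)$ be the same fraction among the $4|A|$ of them whose chosen index is $r$. Then $e=\E_re_r$ and $\E_xe(x)\le1/16$.

A constraint with chosen index $r$ depends on $x$ only through $x+W_r$, so $e_r$ is constant on the cosets of $W_r$. By Lemma~\ref{lem:sample} and Chebyshev's inequality,
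\begin{equation}\label{eq:few}
\Pr_x\big[e(x)\ge1/8\big]\le\frac{\lambda/16}{(1/16)^2}=16\lambda .
\end{equation}

Let $\sigma_a(v)$ be the value that the small variable $(a,v+U_a)$ gives to $v$. Let $\sigma(v)$ be a most frequent value of $\sigma_a(v)$ over $a\in A$. By \eqref{eq:few}, it suffices to show that $\sigma$ satisfies every constraint $x$ of $G$ with $e(x)<1/8$.

For such an $x$, fewer than half of the pairs $(a,b)$ have a violation among their four constraints. So there is a $b$ such that all four hold for more than half of the $a$. For each such $a$, taking $y=x$ in these four constraints gives
\[
\big(\sigma_a(x^-),\sigma_a(x^+)\big)=(\pi_x^-,\pi_x^+)=\big(\sigma_b(x^-),\sigma_b(x^+)\big),
\]
where the middle pair comes from $(a,b,x+W_a+W_b)$ and satisfies constraint $x$. The right side does not depend on $a$. Its entries are therefore the majority values $\sigma(x^-)$ and $\sigma(x^+)$, and $\sigma$ satisfies constraint $x$.
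\end{proof}

\begin{thebibliography}{GLRSW24b}
\small

\bibitem[AGHP92]{AGHP92} N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms}, 3(3), 1992.

\bibitem[AHK$^+$26]{AHKPSS26} N.~Athamnah, P.~Harsha, S.~Khanna, A.~Putterman, A.~Shankar, and M.~Sudan. Expander extraction and local testing of interleaved codes. arXiv:2612.13557, 2026.

\bibitem[Alo99]{Alo99} N.~Alon. Combinatorial Nullstellensatz. \emph{Combinatorics, Probability and Computing}, 8, 1999.

\bibitem[Ben65]{Ben65} V.~E. Bene\v{s}. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.

\bibitem[BFL91]{BFL91} L.~Babai, L.~Fortnow, and C.~Lund. Non-deterministic exponential time has two-prover interactive protocols. \emph{Computational Complexity}, 1, 1991.

\bibitem[BFLS91]{BFLS91} L.~Babai, L.~Fortnow, L.~Levin, and M.~Szegedy. Checking computations in polylogarithmic time. In \emph{STOC}, 1991.

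\bibitem[BGH$^+$06]{BGHSV06} E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan, and S.~Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM J. Comput.}, 36(4), 2006.

\bibitem[BKM25]{BKM25} M.~Bafna, Karthik C.\,S., and D.~Minzer. Near optimal constant inapproximability under ETH for fundamental problems in parameterized complexity. In \emph{STOC}, 2025.

\bibitem[BMV24]{BMV24} M.~Bafna, D.~Minzer, and N.~Vyas. Quasi-linear size PCPs with small soundness from HDX. arXiv:2407.12762, 2024.

\bibitem[BS08]{BS08} E.~Ben-Sasson and M.~Sudan. Short PCPs with polylog query complexity. \emph{SIAM J. Comput.}, 38(2), 2008.

\bibitem[BSVW03]{BSVW03} E.~Ben-Sasson, M.~Sudan, S.~Vadhan, and A.~Wigderson. Randomness-efficient low degree tests and short PCPs via epsilon-biased sets. In \emph{STOC}, 2003.

\bibitem[Din07]{Din07} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 54(3), 2007.

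\bibitem[DM11]{DM11} I.~Dinur and O.~Meir. Derandomized parallel repetition via structured PCPs. \emph{Computational Complexity}, 20(2), 2011. arXiv:1002.1606.

\bibitem[FGL$^+$96]{FGLSS96} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra, and M.~Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J. ACM}, 43(2), 1996.

\bibitem[FHS94]{FHS94} K.~Friedl, Z.~H\'ats\'agi, and A.~Shen. Low-degree tests. In \emph{SODA}, 1994.

\bibitem[GJ26]{GJ26} W.~Gay and F.~G. Jeronimo. Constant-query PCPs of length $O(n\log n)$ for Circuit-SAT via code-to-PCP holography. arXiv:2611.37771, 2026.

\bibitem[GLR$^+$24a]{GLRSW24a} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu. Parameterized inapproximability hypothesis under ETH. In \emph{STOC}, 2024. arXiv:2311.16587.

\bibitem[GLR$^+$24b]{GLRSW24b} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu. Almost optimal time lower bound for approximating parameterized clique, CSP, and more, under ETH. arXiv:2404.08870, 2024.

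\bibitem[IP01]{IP01} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.}, 62(2), 2001.

\bibitem[IPZ01]{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 63(4), 2001.

\bibitem[KMPS24]{KMPS24} Karthik C.\,S., D.~Marx, M.~Pilipczuk, and U.~Souza. Conditional lower bounds for sparse parameterized 2-CSP: A streamlined proof. In \emph{SOSA}, 2024.

\bibitem[KPS$^+$26]{KPSXZ26} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem[LRSZ20]{LRSZ20} D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh, and M.~Zehavi. Parameterized complexity and approximability of directed odd cycle transversal. In \emph{SODA}, 2020.

\bibitem[Mar10]{Mar10} D.~Marx. Can you beat treewidth? \emph{Theory of Computing}, 6, 2010.

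\bibitem[Ope26]{Ope26} OpenAI. The Exponential Time Hypothesis is false. Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem[PS94]{PS94} A.~Polishchuk and D.~Spielman. Nearly-linear size holographic proofs. In \emph{STOC}, 1994.

\end{thebibliography}

\end{document}
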